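# A short proof of global well-posedness for the stochastic chemotaxis–fluid system with fractional dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Liu obtained global existence and pathwise uniqueness for the stochastic Keller–Segel–Navier–Stokes system on $\mathbb R^2$ with logistic source and dissipation $(-\Delta)^\alpha$, $\frac12\le\alpha\le1$. We give a short proof of their theorem, under weaker hypotheses. A logarithmic Lyapunov function bounds a splitting scheme. A one-sided Lipschitz inequality then gives both convergence of the scheme and uniqueness. We use no entropy estimate, stochastic compactness or Littlewood–Paley theory.

## 1. Introduction

We consider on $\mathbb R^2$ the system

$$
\begin{aligned}
&\partial_tn+u\cdot\nabla n=\Delta n-\operatorname{div}(n\nabla c)+n-n^2,\\
&\partial_tc+u\cdot\nabla c=\Delta c-nc,\\
&du+\big(u\cdot\nabla u+\nabla P+(-\Delta)^\alpha u\big)\,dt=n\nabla\phi\,dt+f(t,u)\,dW,\qquad \operatorname{div}u=0.
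\end{aligned}\tag{1}
$$

**Known results.** Nie and Zheng [9] treated the deterministic problem. For $\alpha=1$, stochastic chemotaxis–fluid systems were solved in bounded domains by Zhai and Zhang [12] and by Hausenblas, Moghomye and Razafimandimby [5], and in the plane by Zhang and Liu [13]. Kong, Lai and Tawri [6] recently treated a parabolic–elliptic variant, also with $\alpha=1$.

The theorem for (1) with $\frac12\le\alpha\le1$ is due to Zhang and Liu [14, Theorem 1.1], and I know of no other proof of it. Their argument has four parts:

- a three-parameter approximation, removed by three successive limits;
- a chain of estimates for $\|u\|_{L^4}$, $\nabla\sqrt c$, $\int n\log n$ and $\int|x|n$;
- tightness, Skorokhod representation and the Yamada–Watanabe theorem;
- uniqueness by Besov product and commutator estimates, with a separate argument for $\alpha=\frac12$.

**What is new.** We replace these parts by three observations.

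1. The logistic term bounds $\int_0^T\|n\|_{L^2}^2\,dt$ by a constant. This is enough to close a single linear Gronwall inequality (Lemma 2) for
$$V=1+\log(1+\|n\|_{L^2}^2)+\|\nabla c\|_{L^2}^2+\|u\|_{H^1}^2 .$$
2. The drift satisfies an elementary one-sided Lipschitz inequality in $H^{-1}\times L^2\times L^2$, for all $\alpha\in[\frac12,1]$ at once (Lemma 4). It gives uniqueness, and also convergence of the approximations on the given probability space.
3. If the noise acts only at discrete times, the a priori estimates involve only the deterministic equation and a single jump of $u$. For the $L^{4/3}$ norm of the vorticity, a jump is handled by Jensen's inequality.

The proof needs no moment of $n_0$, no assumption on $\nabla\sqrt{c_0}$, and no assumption on $f$ in $H^s$ for $s>1$. Existence and uniqueness do not use the $L^{4/3}$ hypotheses of [14].

Several general devices are borrowed. Dividing a differential inequality by a norm to retain weighted dissipation goes back to Foias, Guillopé and Temam [4]. For splitting schemes see [1, 2]. For exponential weights and local monotonicity see [11, 8].

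## 2. Statement and standard tools

Fix a stochastic basis with a complete right-continuous filtration $(\mathcal F_t)$, and an $(\mathcal F_t)$-cylindrical Wiener process $W$ on a separable Hilbert space $U$ with orthonormal basis $(e_i)$.

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ pairing. Put $\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|$, $\Lambda=(-\Delta)^{1/2}$ and $L^p_TE=L^p(0,T;E)$. The subscript $\sigma$ denotes divergence-free fields, $\Pi$ is the Leray projection, and $L_2$ denotes Hilbert–Schmidt operators.

The hypotheses are as follows.

**(A1)** $\phi\in W^{1,\infty}$, $\ 0\le n_0\in L^1\cap L^2$, $\ 0\le c_0\in L^1\cap L^\infty\cap H^1$, and $u_0\in H^1_\sigma$.

**(A2)** $f$ is measurable in $t$, and for $s=0,1$,
$$\|f(t,v)\|_{L_2(U;H^s)}\le C(1+\|v\|_{H^s}),\qquad \|f(t,v)-f(t,v')\|_{L_2(U;H^s)}\le C\|v-v'\|_{H^s}.$$

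**(A3)** $u_0\in\dot W^{1,4/3}$, and for all $t>0$ and $v\in H^1_\sigma\cap\dot W^{1,4/3}$,
$$\int_{\{\operatorname{curl}v\ne0\}}\frac{\gamma_v(t,x)^2}{|\operatorname{curl}v|^{2/3}}\,dx\le C\,Q(v),$$
where $\gamma_v=\big(\sum_i|\operatorname{curl}(f(t,v)e_i)|^2\big)^{1/2}$ and $Q(v)=1+\|\operatorname{curl}v\|_{4/3}^{4/3}$.

These follow from (H1)–(H3) of [14], since $\nabla c_0=2\sqrt{c_0}\,\nabla\sqrt{c_0}$. Measurability of $f$ and $\operatorname{div}u_0=0$ are implicit there.

We regard $X=(n,c,u)$ as an element of the Hilbert scale
$$\mathcal H^s=H^{s-1}\times H^s\times H^s_\sigma,\qquad\text{with norm }|\cdot|_s .$$
The inner product $\langle\cdot,\cdot\rangle$ of $\mathcal H^0$ extends to a duality between $\mathcal H^{-1}$ and $\mathcal H^1$. Define $A(X)=LX+B(X,X)$ and $G(t,u)=(0,0,\Pi f(t,u))$, where

$$
\begin{aligned}
LX&=\big(\Delta n+n,\ \ \Delta c,\ \ -\Lambda^{2\alpha}u+\Pi(n\nabla\phi)\big),\\
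B(X,X')&=-\big(\operatorname{div}(n(u'+\nabla c'))+nn',\ \ u\cdot\nabla c'+nc',\ \ \Pi(u\cdot\nabla u')\big).
\end{aligned}
$$

For $0\le h\le1$, let $L_h$ and $A_h$ be $L$ and $A$ with the extra viscosity $(0,0,h\Delta u)$ added. The size of a path is measured by $\mathcal N_0=0$ and
$$\mathcal N_t(X)=\sup_{s<t}|X(s)|_1^2+\int_0^t\big(\|n\|_{H^1}^2+\|c\|_{H^2}^2+\|u\|_{H^{1+\alpha}}^2\big)\,ds .$$

A *solution* is an adapted, $\mathcal H^0$-continuous process $X$ such that almost surely, for all $t$, we have $\mathcal N_t(X)<\infty$ and
$$X(t)=X_0+\int_0^tA(X)\,ds+\int_0^tG(s,u)\,dW\quad\text{in }\mathcal H^{-1},\qquad X_0=(n_0,c_0,u_0).\tag{2}$$

**Theorem.** *Let $\frac12\le\alpha\le1$ and assume (A1) and (A2). Then (1) has a solution, unique up to indistinguishability. Almost surely $n,c\ge0$ and, for every $T$,*

$$
\begin{aligned}
n&\in L^\infty_T(L^1\cap L^2)\cap L^2_TH^1\cap L^3_TL^3,\\
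c&\in L^\infty_T(L^1\cap L^\infty\cap H^1)\cap L^2_TH^2,\\
u&\in L^\infty_TH^1\cap L^2_TH^{1+\alpha}.
\end{aligned}
$$

*If (A3) also holds, then $u\in L^\infty_T\dot W^{1,4/3}$ almost surely.*

This contains [14, Theorem 1.1]. Indeed, by (4) below and density of test functions, (2) is equivalent to the weak formulation used there. The continuity in our definition is no restriction: a path that is essentially bounded in $\mathcal H^1$ and continuous in $\mathcal H^{-1}$ is bounded in $\mathcal H^1$ and continuous in $\mathcal H^0$.

From now on $T$ is an arbitrary positive integer and $M=\|c_0\|_\infty$. Constants may depend on $T$ and the data. Dependence on $h$ or $R$ is shown by a subscript.

Besides basic martingale inequalities, we use four standard facts.

**(F1) Sobolev inequalities.** We have $\|v\|_4^2\le\|v\|\,\|\nabla v\|$, $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1}$. In particular $\|(n,c,\nabla c,u,\nabla u)\|_4\le C|X|_{3/2}$. Hölder's inequality therefore gives
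$$|B(X,X')|_0\le C|X|_{3/2}|X'|_{3/2},\qquad |B(X,X')|_{-1}+|B(X',X)|_{-1}\le C|X|_1|X'|_{3/2}.\tag{3}$$
Since $\alpha\ge\frac12$, it follows for $t\le T$ and $0\le h\le 1$ that
$$\mathcal N_t(X)\le R\quad\Longrightarrow\quad\int_0^t\Big(|X|_{3/2}^2+\|(n,c,\nabla c,u)\|_4^4+|A_h(X)|_{-1}^2\Big)ds\le C_R.\tag{4}$$

**(F2) Chain rule.** Let $w\in L^2_TH^1$ with $\partial_tw\in L^2_TH^{-1}$. Let $\Psi'$ be Lipschitz, with $\Psi(0)=\Psi'(0)=0$. Then $\int\Psi(w)$ is absolutely continuous in time, with derivative $(\partial_tw,\Psi'(w))$. Moreover $(u\cdot\nabla w,\Psi'(w))=0$ for $u\in H^1_\sigma$.

**(F3) Vorticity.** For $v\in H^1_\sigma$ we have $\|\nabla v\|=\|\operatorname{curl}v\|$. If also $\operatorname{curl}v\in L^{4/3}$, then $v\in\dot W^{1,4/3}$ and $\|\nabla v\|_{4/3}\le C\|\operatorname{curl}v\|_{4/3}$, by boundedness of the Riesz transforms.

**(F4) Itô's formula** ([7], or [10, Theorem 4.2.5] with localization). Let $dZ=F\,dt+\Gamma\,dW$ and $Z(0)=0$. Suppose $Z,F,\Gamma$ are progressively measurable, with paths in $L^2_T\mathcal H^1$, $L^2_T\mathcal H^{-1}$ and $L^2_TL_2(U;\mathcal H^0)$ respectively. Then
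$$d|Z|_0^2=\big(2\langle F,Z\rangle+\|\Gamma\|^2_{L_2(U;\mathcal H^0)}\big)\,dt+2\langle Z,\Gamma\,dW\rangle .$$

## 3. Deterministic estimates

Let $\mathcal D=\{(n,c,u)\in\mathcal H^1:\ n\ge0,\ 0\le c\le M,\ n,c\in L^1\}$.

**Lemma 1 (signs and mass).** *Let $\tau\le T$, $\mathcal N_\tau(X)<\infty$ and $X(0)\in\mathcal D$. Suppose the first two equations of (1) hold on $[0,\tau]$. Then for $t\le\tau$,*
$$n\ge0,\qquad 0\le c\le M,\qquad \|c(t)\|_1\le\|c(0)\|_1,\qquad \|n(t)\|_1+\int_0^t\|n\|^2ds\le e^t\|n(0)\|_1,\tag{5}$$
$$\int_0^\tau\|\nabla n\|_{4/3}\,dt\le C\big(\|n(0)\|_1+\mathcal N_\tau(X)\big).\tag{6}$$

*Proof.* Put $b=u+\nabla c$. By (4), $n,c,u,b\in L^4_\tau L^4$, so $\partial_tn,\partial_tc\in L^2_\tau H^{-1}$ and (F2) applies. Testing the first equation with $m=\min(n,0)$ gives
$$\tfrac12\tfrac d{dt}\|m\|^2+\|m\|_{H^1}^2\le2\|m\|^2+(\|b\|_4+\|n\|_4)\,\|m\|^{1/2}\|m\|_{H^1}^{3/2}.$$
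By the inequalities of Young and Gronwall, $m=0$. Now test the second equation with $\min(c,0)$ and with $(c-M)_+$. Since $n\ge0$, their $L^2$ norms do not increase. Hence $0\le c\le M$.

Next put $F=\operatorname{div}(nb)+n^2$. Since $n,b\in L^2_\tau H^1$, we have $nb\in L^1_\tau W^{1,1}$. Thus $\int_0^\tau\|F\|_1\,dt\le C\mathcal N_\tau(X)$ and $\int F\,dx=\|n\|^2$. Duhamel's formula
$$n(t)=e^{t(\Delta+1)}n(0)-\int_0^te^{(t-s)(\Delta+1)}F(s)\,ds$$
shows that $n(t)\in L^1$, and integrating it in $x$ gives the last bound in (5). It also gives (6), because the gradient of the heat kernel has $L^{4/3}$ norm $Ct^{-3/4}$, which is integrable at $0$.

The same argument applies to $c$, with the semigroup $e^{t\Delta}$ and $F=\operatorname{div}(cu)+nc$. Here $\int F\,dx\ge0$, which gives the bound on $\|c\|_1$. ∎

The next lemma is the key estimate. Put $y=1+\|n\|^2$ and
$$V=1+\log y+\|\nabla c\|^2+\|u\|_{H^1}^2,\qquad D=\frac{\|n\|_{H^1}^2}{y}+\|\Delta c\|^2+\|\Lambda^\alpha u\|_{H^1}^2+h\|\nabla u\|_{H^1}^2 .$$
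Let $\mathcal E_\tau=C([0,\tau];\mathcal H^1)\cap L^2_\tau\mathcal H^2$.

**Lemma 2 (Lyapunov inequality).** *If $X\in\mathcal E_\tau$ solves $\partial_tX=A_h(X)$ with $X(0)\in\mathcal D$, then*
$$\frac{dV}{dt}+\frac12D\le KyV,\tag{7}$$
*where $K$ depends only on $M$ and $\|\nabla\phi\|_\infty$.*

*Proof.* Test the first equation with $2n$, drop $-2\int n^3\le0$, and use (F1):
$$\frac{dy}{dt}+2\|\nabla n\|^2\le2\|n\|^2-\int n^2\Delta c\le2\|n\|^2+\|\nabla n\|^2+\tfrac14\|\Delta c\|^2\|n\|^2 .$$
Dividing by $y$ gives
$$\frac d{dt}\log y+\frac{\|n\|_{H^1}^2}{y}\le3+\tfrac14\|\Delta c\|^2.\tag{8}$$

Since $\|\nabla^2c\|=\|\Delta c\|$, integration by parts gives
$$\|\nabla c\|_4^4=-\int c\,\operatorname{div}(|\nabla c|^2\nabla c)\le3M\|\nabla c\|_4^2\,\|\Delta c\| .$$
Consequently
$$|(u\cdot\nabla c,\Delta c)|=\Big|\sum_{i,j}\int\partial_ju_i\,\partial_ic\,\partial_jc\Big|\le3M\|\nabla u\|\,\|\Delta c\|.$$
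Testing the second equation with $-2\Delta c$ therefore yields
$$\frac d{dt}\|\nabla c\|^2+\|\Delta c\|^2\le M^2\big(3\|\nabla u\|+\|n\|\big)^2.\tag{9}$$

The vorticity $\omega=\operatorname{curl}u\in L^2_\tau H^1$ satisfies, in $L^2_\tau H^{-1}$,
$$\partial_t\omega+u\cdot\nabla\omega+\Lambda^{2\alpha}\omega-h\Delta\omega=\partial_1n\,\partial_2\phi-\partial_2n\,\partial_1\phi.\tag{10}$$
(For Lipschitz $\phi$, this formula for $\operatorname{curl}(n\nabla\phi)$ follows by mollifying $\phi$.) Test (10) with $2\omega$ and the velocity equation with $2u$, and add:

$$
\begin{aligned}
\frac d{dt}\|u\|_{H^1}^2+2\|\Lambda^\alpha u\|_{H^1}^2+2h\|\nabla u\|_{H^1}^2
&\le2\|\nabla\phi\|_\infty\|n\|_{H^1}\|u\|_{H^1}\\
&\le\frac{\|n\|_{H^1}^2}{2y}+2\|\nabla\phi\|_\infty^2\,y\,\|u\|_{H^1}^2 .
\end{aligned}\tag{11}
$$

The sum of (8), (9) and (11) gives (7). ∎

**Lemma 3 (the viscous flow).** *Let $0<h\le1$. For every initial value in $\mathcal D$, the equation $\partial_tX=A_h(X)$ has a unique solution in $\mathcal E_1$. It stays in $\mathcal D$, and the solution map $\mathcal D\to C([0,1];\mathcal H^1)$ is Borel.*

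*Proof.* The linear problem $\partial_tX=L_hX+F$ is a triangular system of constant-coefficient parabolic equations. By the Fourier transform, for $\tau\le1$ it has a unique solution in $\mathcal E_\tau$, and
$$\|X\|_{\mathcal E_\tau}\le C_h\big(|X(0)|_1+\|F\|_{L^2_\tau\mathcal H^0}\big).$$
Also $\mathcal E_\tau\subset L^4_\tau\mathcal H^{3/2}$, because $|X|_{3/2}^2\le|X|_1|X|_2$.

By (3), the nonlinear problem thus takes the form $X=X_{\rm lin}+\mathcal B(X,X)$ in $L^4_\tau\mathcal H^{3/2}$, with $\mathcal B$ bilinear and bounded uniformly in $\tau$. The norm of $X_{\rm lin}$ tends to $0$ with $\tau$. The contraction principle gives a solution in $\mathcal E_\tau$ for small $\tau$.

The difference $\bar X$ of two solutions $X,X'$ satisfies, again by (3),
$$\tfrac d{dt}|\bar X|_1^2+h|\bar X|_2^2\le C_h|\bar X|_1^2+C\big(|X|_{3/2}+|X'|_{3/2}\big)|\bar X|_1^{1/2}|\bar X|_2^{3/2}.$$
Young and Gronwall give uniqueness, and Lipschitz dependence on the data among solutions bounded in $\mathcal E_\tau$.

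By (5), $\int y\,dt\le1+e\|n(0)\|_1$ over any interval of existence in $[0,1]$, and $\|c\|^2\le M\|c(0)\|_1$. Hence (7) bounds the $\mathcal E_\tau$ norm in terms of $h$ and $r=|X(0)|_1+\|n(0)\|_1+\|c(0)\|_1$ only. So $B(X,X)$ is square integrable in $\mathcal H^0$ up to the end of that interval. By the linear theory, $X$ extends continuously in $\mathcal H^1$ to the endpoint and can be restarted. It therefore exists on $[0,1]$.

Finally, the solution map is Lipschitz on each of the closed sets $\{r\le j\}$, $j\in\mathbb N$, so it is Borel. ∎

**Lemma 4 (one-sided Lipschitz inequality).** *For $X,X'\in\mathcal H^{3/2}$,*
$$\langle A(X)-A(X'),X-X'\rangle\le\big(a(X)+a(X')\big)\,|X-X'|_0^2,$$
*where $a(X)=C\big(1+\|(n,c,\nabla c,u)\|_4^4+|X|_{3/2}^2\big)$.*

*Proof.* Write $\bar X=X-X'=(\bar n,\bar c,\bar u)$ and $\psi=(1-\Delta)^{-1}\bar n$. Pairing with $\bar X$ means testing the three components with $\psi$, $\bar c$ and $\bar u$. Put
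$$\ell=|\bar X|_0,\qquad d^2=\|\bar n\|^2+\|\bar c\|_{H^1}^2+\|\bar u\|_{H^{1/2}}^2 .$$
We have $(\Delta\bar n+\bar n,\psi)=-\|\bar n\|^2+2\|\bar n\|_{H^{-1}}^2$. Since $\alpha\ge\frac12$, we also have $\|\bar u\|_{H^{1/2}}^2\le\|\bar u\|^2+\|\Lambda^\alpha\bar u\|^2$. Therefore
$$\langle L\bar X,\bar X\rangle\le-d^2+2\ell^2+Cd\,\ell .$$

Let $Y=(n,c,\nabla c,u)$, define $Y'$ likewise, and let $\Theta=(\psi,\nabla\psi,\bar c)$. Then $\|Y-Y'\|\le d$, $\|\Theta\|\le\ell$ and $\|\Theta\|_{H^1}\le d$. Move the divergence in the first component of $B$ onto $\psi$. The first two components of $B(X,X)-B(X',X')$ then contribute at most
$$C\int(|Y|+|Y'|)\,|Y-Y'|\,|\Theta|\le C(\|Y\|_4+\|Y'\|_4)\,d^{3/2}\ell^{1/2}.$$
Since $(u'\cdot\nabla\bar u,\bar u)=0$, the third component contributes at most
$$|(\bar u\cdot\nabla u,\bar u)|\le\|\nabla u\|_4\|\bar u\|_4\|\bar u\|\le C|X|_{3/2}\,d\,\ell .$$
Young's inequality absorbs all powers of $d$ into $-d^2$. ∎

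## 4. The scheme and its uniform bound

Let $h\in\{1,\frac12,\frac13,\dots\}$, $t_j=jh$ and $I_j=[t_j,t_{j+1})$. Start from $X^h(0)=X_0$. On $I_j$, let $X^h$ follow the flow of Lemma 3. At the end of the interval, add the noise:
$$X^h(t_{j+1})=X^h(t_{j+1}-)+\int_{t_j}^{t_{j+1}}G(s,\hat u^h)\,dW,\qquad \hat u^h:=u^h(t_{j+1}-)\ \text{ on }I_j .$$
The whole path on $I_j$, and hence $\hat u^h$ on $I_j$, is $\mathcal F_{t_j}$-measurable. So the integral is well defined and $X^h$ is adapted. Only $u^h$ jumps. Thus $X^h$ stays in $\mathcal D$, and Lemma 1 applies on all of $[0,T]$.

**Lemma 5.** $\displaystyle\lim_{R\to\infty}\sup_h\mathbb P\big(\mathcal N_T(X^h)>R\big)=0$.

*Proof.* Along $X^h$, define
$$S(t)=\exp\Big(-K\int_0^ty\,ds\Big)\Big(V(t)+\frac12\int_0^tD\,ds\Big).$$
By (7), $S$ is nonincreasing on each $I_j$.

Given $\mathcal F_{t_j}$, the jump of $u^h$ at $t_{j+1}$ is a centred Wiener integral. By (A2), its second moment in $H^1$ is at most $Ch(1+\|\hat u^h\|_{H^1}^2)\le Ch\,V(t_{j+1}-)$. Hence
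$$\mathbb E\big[S(t_{j+1})\mid\mathcal F_{t_j}\big]\le(1+Ch)\,S(t_j).$$
So $(1+Ch)^{-j}S(t_j)$ is a nonnegative supermartingale, and its maximal inequality gives
$$\mathbb P\Big(\sup_{t\le T}S(t)>\lambda\Big)\le e^{CT}S(0)/\lambda.\tag{12}$$

By (5), $\int_0^Ty\,dt\le T+e^T\|n_0\|_1$ and $\|c^h\|^2\le M\|c_0\|_1$. On the event $\{\sup_{t\le T} S\le\lambda\}$ we therefore have $V+\int D\le C\lambda$ and $y\le e^{C\lambda}$. On this event $\mathcal N_T(X^h)$ is bounded by a constant that depends on $\lambda$ but not on $h$. ∎

## 5. Existence and uniqueness

On $I_j$ put $z^h(t)=\int_{t_j}^tG(s,\hat u^h)\,dW$. The process $\tilde X^h=X^h+z^h$ is continuous and satisfies
$$\tilde X^h(t)=X_0+\int_0^tA_h(X^h)\,ds+\int_0^tG(s,\hat u^h)\,dW.\tag{13}$$
To prove uniqueness at the same time, we also allow $h=0$. In that case $X^0=\tilde X^0$ denotes any solution, with $\hat u^0=u^0$ and $z^0=0$.

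**Step 1: the errors are small.** Fix $R\ge1$ and define
$$\tau^h=T\wedge\min\{t_j:\mathcal N_{t_{j+1}}(X^h)>R\}\quad(h>0),\qquad \tau^0=T\wedge\inf\{t:\mathcal N_t(X^0)>R\}.$$
These are stopping times. For $h>0$ this is because $\mathcal N_{t_{j+1}}(X^h)$ is $\mathcal F_{t_j}$-measurable. For $h=0$ it is because $\mathcal N_t$ is adapted, nondecreasing and left-continuous. In both cases $\mathcal N_{\tau^h}(X^h)\le R$, and $\tau^h=T$ when $\mathcal N_T(X^h)\le R$.

We claim that
$$\delta^h:=h+\sup_{t<\tau^h}\big(|z^h|_1+\|\hat u^h-u^h\|\big)\qquad\text{satisfies}\qquad\mathbb E(\delta^h)^4\le C_Rh.\tag{14}$$
This is trivial for $h=0$. For $h>0$ and $t<\tau^h$, we have $\|\hat u^h-u^h\|_{H^1}\le2\sqrt R$, and (4) gives $\|\hat u^h-u^h\|_{H^{-1}}\le C_Rh^{1/2}$. By interpolation, $\|\hat u^h-u^h\|^4\le C_Rh$.

The Burkholder–Davis–Gundy inequality and (A2) give
$$\mathbb E\Big[\mathbf 1_{\{t_j<\tau^h\}}\sup_{I_j}|z^h|_1^4\Big]\le C_Rh^2.$$
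Summing over the $T/h$ intervals proves (14).

**Step 2: comparison.** Take two such processes $X^h$ and $X^k$. If $h=k=0$, these are any two solutions. Put
$$Z=\tilde X^h-\tilde X^k,\qquad\tau=\tau^h\wedge\tau^k,\qquad\delta=\delta^h+\delta^k .$$
Before $\tau$ we have $|Z-(X^h-X^k)|_1\le\delta$. The extra viscosity terms, paired with $X^h-X^k$, contribute at most $2R(h+k)\le2R\delta$. Write $a=a(X^h)+a(X^k)$ and $\beta=|A_h(X^h)|_{-1}+|A_k(X^k)|_{-1}$. Lemma 4 and (A2) give, for almost every $t<\tau$,

$$
\begin{aligned}
\langle A_h(X^h)-A_k(X^k),Z\rangle&\le a\,(|Z|_0+\delta)^2+(2R+\beta)\,\delta,\\
\|G(t,\hat u^h)-G(t,\hat u^k)\|_{L_2(U;\mathcal H^0)}&\le C(|Z|_0+\delta).
\end{aligned}
$$

By (F4), the drift of $|Z|_0^2$ is therefore at most $q\,(|Z|_0^2+\delta+\delta^2)$, where $q=C(R+a+\beta)$. The process $q$ is progressively measurable, and $\int_0^\tau q\,dt\le C_R$ by (4). The product rule gives
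$$e^{-\int_0^tq}\,|Z(t)|_0^2\le\delta+\delta^2+\mathcal M_t\qquad(t\le\tau),$$
where $\mathcal M$ is a continuous local martingale starting at $0$. Here $\delta$ serves only as a pathwise bound, so it need not be adapted.

Stop at $\tau$ or when $|Z|_0$ first reaches $\varepsilon$, whichever comes first. Localize $\mathcal M$, take expectations and apply Fatou's lemma. This gives
$$\varepsilon^2e^{-C_R}\,\mathbb P\Big(\sup_{t\le\tau}|Z|_0\ge\varepsilon\Big)\le\mathbb E(\delta+\delta^2).$$
Together with (14), we obtain

$$
\begin{aligned}
\mathbb P\Big(\sup_{t\le T}|\tilde X^h-\tilde X^k|_0\ge\varepsilon\Big)\le{}&C_R\,\varepsilon^{-2}(h+k)^{1/4}\\
&+\mathbb P\big(\mathcal N_T(X^h)>R\big)+\mathbb P\big(\mathcal N_T(X^k)>R\big).
\end{aligned}\tag{15}
$$

**Step 3: uniqueness.** Take $h=k=0$ in (15) and let $R\to\infty$.

**Step 4: existence.** In (15), let $h,k\to0$ and then $R\to\infty$, using Lemma 5. This shows that $\tilde X^h$ is Cauchy in probability in $C([0,T];\mathcal H^0)$ for every $T$. Its limit $X$ is an adapted $\mathcal H^0$-continuous process on $[0,\infty)$.

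By (14) and Lemma 5, also $X^h\to X$ in $\mathcal H^0$ and $\hat u^h\to u$ in $L^2$, uniformly on $[0,T)$ in probability. By (A2), the stochastic integral in (13) converges to the one in (2), uniformly in probability. Pass to a subsequence along which all these convergences are almost sure.

Fatou's lemma gives
$$\mathbb P\Big(\liminf_h\mathcal N_T(X^h)>R\Big)\le\sup_h\mathbb P\big(\mathcal N_T(X^h)>R\big),\tag{16}$$
so the lower limit is finite almost surely. Fix such a sample point, and a further subsequence along which $\mathcal N_T(X^h)$ is bounded. Then $X^h(t)\rightharpoonup X(t)$ in $\mathcal H^1$ for each $t<T$. By weak lower semicontinuity, $\mathcal N_T(X)<\infty$ and $X$ satisfies (5).

The inequality $|\cdot|_1\le|\cdot|_0^{1/3}|\cdot|_{3/2}^{2/3}$ and (4) show that $X^h\to X$ in $L^2_T\mathcal H^1$. By (3) and (4), $A_h(X^h)\to A(X)$ in $L^1_T\mathcal H^{-1}$. Thus (13) converges to (2), and $X$ is a solution.

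Finally, $n\in L^2_TL^2\cap L^4_TL^4\subset L^3_TL^3$. This proves the theorem except for its last sentence.

## 6. The bound in $\dot W^{1,4/3}$

Assume (A3). We repeat the argument of Lemma 5 with $Q$ in place of $V$.

**Between jumps.** For $\eta>0$ let
$$\Psi(r)=(\eta+r^2)^{2/3}-\eta^{2/3}=\tfrac23\int_0^{r^2}(\eta+s)^{-1/3}ds .$$
This function is convex, is admissible in (F2), and increases to $|r|^{4/3}$ as $\eta\downarrow0$. From $\Psi(r)\ge\frac23r^2(\eta+r^2)^{-1/3}$ we get $|\Psi'|^4\le5\Psi$.

Test (10) with $\Psi'(\omega)$. The transport term vanishes, and $(-\Delta\omega,\Psi'(\omega))\ge0$. For $\alpha<1$ we have, as in [3],
$$(\Lambda^{2\alpha}\omega,\Psi'(\omega))=C_\alpha\iint\frac{\big(\omega(x)-\omega(x')\big)\big(\Psi'(\omega(x))-\Psi'(\omega(x'))\big)}{|x-x'|^{2+2\alpha}}\,dx\,dx'\ge0 .$$
Hölder's inequality now gives, with $K'=2\|\nabla\phi\|_\infty$,
$$\frac d{dt}\int\Psi(\omega)\le\|\nabla\phi\|_\infty\|\nabla n\|_{4/3}\|\Psi'(\omega)\|_4\le K'\|\nabla n\|_{4/3}\Big(1+\int\Psi(\omega)\Big).$$
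Apply Gronwall's inequality and let $\eta\downarrow0$. Along the flow of Lemma 3 we obtain
$$Q(u(t))\le Q(u(0))\exp\Big(K'\int_0^t\|\nabla n\|_{4/3}\,ds\Big).\tag{17}$$

**At a jump.** Let $v\in H^1_\sigma$ be deterministic with $Q(v)<\infty$, and let $\xi=\int_{t_j}^{t_{j+1}}\Pi f(s,v)\,dW$. We claim that
$$\mathbb E\,Q(v+\xi)\le(1+Ch)\,Q(v).\tag{18}$$

Put $\omega=\operatorname{curl}v$. We first check that $\gamma_v(s,\cdot)=0$ almost everywhere on $\{\omega=0\}$. Let $w=\nabla^\perp e^{-|x|^2}$, so that $0<|\operatorname{curl}w|\le4$ almost everywhere. By (F3) we may apply (A3) to $v+\varepsilon w$, which gives
$$\int_{\{\omega=0\}}\gamma_{v+\varepsilon w}^2\,dx\le C(4\varepsilon)^{2/3}\,Q(v+\varepsilon w)\longrightarrow0\qquad(\varepsilon\downarrow0).$$
By (A2), $\gamma_{v+\varepsilon w}\to\gamma_v$ in $L^2$, so $\gamma_v$ vanishes on that set.

For almost every $x$, the random variable $\zeta(x)=\operatorname{curl}\xi(x)$ has mean zero and variance $\Sigma(x)=\int_{t_j}^{t_{j+1}}\gamma_v(s,x)^2ds$. This is Itô's isometry, applied to $\mathbf 1_E\zeta$ for all Borel sets $E\subset\mathbb R^2$. Since $\Sigma=0$ almost everywhere on $\{\omega=0\}$, Jensen's inequality and concavity give
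$$\mathbb E|\omega+\zeta|^{4/3}\le(\omega^2+\Sigma)^{2/3}\le|\omega|^{4/3}+\mathbf 1_{\{\omega\ne0\}}|\omega|^{-2/3}\,\Sigma .$$
Integrating in $x$ and using (A3) proves (18).

**Conclusion.** Set
$$S(t)=\exp\Big(-K'\int_0^t\|\nabla n^h\|_{4/3}\,ds\Big)\,Q(u^h(t)).$$
By (17), $S\le S(t_j)$ on $I_j$. Conditionally on $\mathcal F_{t_j}$, we may apply (18) with $v=u^h(t_{j+1}-)$. Together with (17), this gives $\mathbb E[S(t_{j+1})\mid\mathcal F_{t_j}]\le(1+Ch)S(t_j)$. Hence (12) holds for this $S$ too.

By (6) and Lemma 5, the exponent is bounded in probability, uniformly in $h$. The same is therefore true of $\sup_{t<T}Q(u^h(t))$. As in (16), its lower limit along the almost surely convergent subsequence of Step 4 is finite almost surely.

Since $u^h(t)\to u(t)$ in $L^2$ for every $t<T$, and $Q$ is lower semicontinuous on $L^2$, we get $\sup_{t<T}Q(u(t))<\infty$ almost surely. By (F3), $u\in L^\infty_T\dot W^{1,4/3}$. The theorem is proved. ∎

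## References

1. A. Bensoussan, R. Glowinski, A. Răşcanu, *Approximation of some stochastic differential equations by the splitting up method*, Appl. Math. Optim. 25 (1992).
2. H. Bessaih, Z. Brzeźniak, A. Millet, *Splitting up method for the 2D stochastic Navier–Stokes equations*, arXiv:1309.5633.
3. A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004).
4. C. Foias, C. Guillopé, R. Temam, *New a priori estimates for Navier–Stokes equations in dimension 3*, Comm. Partial Differential Equations 6 (1981).
5. E. Hausenblas, B. Jidjou Moghomye, P. A. Razafimandimby, *On the existence and uniqueness of solution to a stochastic Chemotaxis-Navier-Stokes model*, arXiv:2301.00654.
6. F. Kong, C.-C. Lai, K. Tawri, *Global well-posedness of the 2D stochastic self-consistent Keller–Segel–Navier–Stokes system with subcritical cellular mass*, arXiv:2605.17114.
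7. N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981), 1233–1277.
8. W. Liu, M. Röckner, *SPDE in Hilbert space with locally monotone coefficients*, arXiv:1005.0632.
9. Y. Nie, X. Zheng, *Global well-posedness for the two-dimensional coupled chemotaxis-generalized Navier–Stokes system with logistic growth*, J. Differential Equations 269 (2020).
10. C. Prévôt, M. Röckner, *A Concise Course on Stochastic Partial Differential Equations*, Lecture Notes in Math. 1905, Springer, 2007.
11. B. Schmalfuss, *Qualitative properties for the stochastic Navier–Stokes equation*, Nonlinear Anal. 28 (1997).
12. J. Zhai, T. Zhang, *2D stochastic chemotaxis-Navier-Stokes system*, arXiv:1702.04619.
13. L. Zhang, B. Liu, *On the Keller–Segel models interacting with a stochastically forced incompressible viscous flow in $\mathbb R^2$*, arXiv:2212.07217.
14. L. Zhang, B. Liu, *Random perturbations for the chemotaxis-fluid model with fractional dissipation: Global pathwise weak solutions*, arXiv:2301.02131.
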